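# An Irrelevance Theorem and a Counterexample for Directed Search with Dynamic Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menzio and Shi (2010) show that directed search on the job, with risk-averse workers and dynamic wage contracts, has a block recursive equilibrium, in which the distribution of workers is irrelevant for values and market tightness. We settle whether it must be the only equilibrium. It need not be: one economy in their class has three block recursive equilibria and a recursive equilibrium that is not block recursive. However, if (1) match-specific shocks are transitory, (2) they cannot cost the firm as much as a vacancy does, and (3) separations into unemployment are exogenous, then the equilibrium is unique and block recursive, even allowing for sunspots and for aggregate shocks of any size. We extend this theorem to voluntary quits under small aggregate shocks, and show that iterating on the equilibrium conditions converges.

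## 1. Introduction

Directed search on the job has become a standard framework for studying wage contracts over the business cycle. Much of its appeal comes from block recursivity: contracts and job-finding rates can be computed without tracking the distribution of workers (Shi 2009; Menzio and Shi 2010). But when workers are risk averse and infinitely lived, the supporting theory stops at existence. Schauder's theorem delivers one block recursive equilibrium. It leaves open whether there are others, and whether the distribution matters in some other equilibrium.

We answer both questions for the dynamic-contract economy of Menzio and Shi (2010). Our irrelevance theorem gives conditions under which all equilibria coincide, including those that could depend on the distribution, on history, or on sunspots. It places no bound on aggregate shocks, on the intensity of search on the job, or on the degree of risk aversion. Our counterexample shows that, without some such conditions, both uniqueness and irrelevance fail.

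The difficulty is that contracts cannot control where a worker applies. A better outside market makes it cheaper to deliver utility, but it also raises the risk of losing the worker. That risk depends on the *slope* of other firms' profit frontier, so the usual monotonicity and contraction arguments do not apply.

We separate the equilibrium conditions into layers. The value of unemployment only translates the relevant part of the frontier, and it can be netted out. What remains is triangular in wages, because a worker is either retained for sure or given a raise that is bounded away from zero. Retention does not amplify differences between equilibria. Poaching can amplify them, but it involves only strictly higher layers. The equilibrium is therefore determined by finitely many contractions, starting from the top.

**Breaking Irrelevance.** The argument uses the fact that old and new jobs have the same prospects. In our counterexample, old jobs are about to end. Retaining their workers is then expensive when unemployment is painful, which depresses hiring and keeps unemployment painful. This feedback supports several equilibria, and the distribution of workers can coordinate movements between high and low values of unemployment.

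**Related Literature.** Menzio and Shi (2010) is the closest paper. We use their model, and our existence step follows their fixed-point approach. Shi (2009), Tsuyuhara (2016), and Balke and Lamadon (2022) prove existence in related economies.

The uniqueness results we know of rest on features that are absent here. Menzio and Shi (2011) and Carrillo-Tudela and Visschers (2023) use transferable utility and bilateral efficiency. Menzio, Telyukova, and Visschers (2016) use backward induction over a finite life, a method that Acabbi, Alati, and Mazzone (2026) apply to dynamic contracts. Self-fulfilling fluctuations arise through other mechanisms in the random search models of Kaplan and Menzio (2016) and Eeckhout and Lindenlaub (2019).

Our proof borrows three ideas. Wage backloading is studied by Burdett and Coles (2003) and Shi (2009). Indexing contracts by Pareto weights follows Marcet and Marimon (2019). Working down from the top resembles the construction of the stationary wage ladder in Delacroix and Shi (2006). The new steps are the uniform bound on raises and its use to compare arbitrary stochastic equilibria.

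Section 2 gives the intuition. Section 3 states the irrelevance theorem and its extensions, and Section 4 states the counterexample. Section 5 concludes. Proofs are in the appendices.

## 2. Intuition and a Two-Period Example

Workers have utility $u(w)$ and cannot save. Firms are risk neutral. Both discount by $\beta\in(0,1)$. A vacancy costs $k>0$ and advertises a lifetime utility. In a submarket with $\theta$ vacancies per applicant, an applicant is hired with probability $p(\theta)$, and a vacancy is filled with probability $q(\theta)=p(\theta)/\theta$.

Unemployed workers consume $b$ and search with probability $\lambda_u\in(0,1]$. Employed workers search with probability $\lambda_e\in(0,1]$. Matches are destroyed with probability $\delta\in(0,1)$, and we write $\rho=\beta(1-\delta)$.

### 2.1 Irrelevance with Long-Lived Jobs

Ignore shocks for now. Let $J(V)$ be the profit from delivering utility $V$, and let $H$ solve $J(H)=k$. No firm advertises more than $H$, so a promise of $H$ prevents poaching.

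A worker promised $V<H$ leaves with probability $\lambda_e\pi(V)>0$. Informally, wages in consecutive periods then satisfy

$$\frac1{u'(w')}-\frac1{u'(w)}=\frac{-\lambda_e\pi'(V)J(V)}{1-\lambda_e\pi(V)}.\tag{1}$$

Free entry gives $J(V)>k$. Smoothness of $u$ bounds the curvature of $J$, which keeps $\pi'$ away from zero. Thus the right side of (1) has a positive lower bound that is common to all equilibria. This bound sets the thickness of the layers.

### 2.2 Breaking Irrelevance with Two-Period Jobs

Now suppose a job produces $z_0$, then $z_1$, and then ends. Let $z_1$ be so large that firms always prevent poaching by promising $H$ for the second period. Write $w_1$ for the second wage and $a$ for the first wage of a contract worth $H$.

Let $U$ be the value of unemployment, $\sigma=H-U$, and $\omega=(1-\beta)U$. Set $z_0+\rho z_1=k+1$. In a steady state, free entry and promise keeping give

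$$a+\rho w_1=1,\qquad u(w_1)=\sigma+\omega,\qquad u(a)=u(w_1)-\rho\sigma.\tag{2}$$

Take $p(\theta)=\theta/(1+\theta)$. A job with first wage $a-t$ earns $k+t$ and is found with probability $t/(k+t)$. An unemployed worker's gain from search is

$$r=\max_{t\ge0}\ \frac{t}{k+t}\,\big[\sigma-u(a)+u(a-t)\big].\tag{3}$$

Equations (2) and (3) express everything in terms of $a$. The remaining condition is

$$f(a)\equiv u(b)+\beta\lambda_u r-\omega=0.\tag{4}$$

Choose

$$\beta=\tfrac34,\quad \delta=\tfrac13,\quad \lambda_u=\tfrac23,\quad \lambda_e=\tfrac12,\quad k=\tfrac1{10},\quad b=-0.023,\quad u(w)=\min\{w,100w\}.$$

For $a\le1/2$, we get $w_1=2-2a$, $\sigma=4-4a-2u(a)$, and $\omega=2u(a)+2a-2$. Both $U=4\omega$ and $H=6u(a)+4a-4$ increase strictly with $a$. The function $f$ changes sign three times:

| $a$ | $\sigma$ | $\omega$ | Bound on $r$ | $f(a)$ |
|---|---|---|---|---|
| $-0.01$ | $6.04$ | $-4.02$ | $r\ge0$ | $\ge1.72$ |
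| $0$ | $4$ | $-2$ | $r\le\max_t 10t(4-100t)=0.4$ | $\le-0.1$ |
| $0.1$ | $3.4$ | $-1.6$ | $r\ge1.65$, using $t=0.1$ | $\ge0.125$ |
| $0.5$ | $1$ | $0$ | $r\le1$ | $\le-1.8$ |

Appendix C smooths $u$, adds aggregate shocks, and verifies that the contracts are optimal.

## 3. The General Irrelevance Theorem

### 3.1 Model Structure

A match produces $y+z$. Aggregate productivity $y\in Y$ and match productivity $z\in Z$ follow independent finite Markov chains, and new matches start at $z_0$. Each period, separations come first, then search and matching, then production. Values are measured at the production stage. Offers and promises lie in $X=[x_-,x_+]$.

#### 3.1.1 State Spaces

A *state space* is any set $S$ with a map $y:S\to Y$ and a transition probability. Each state has finitely many successors, and $y(s')$ given $s$ is distributed according to the productivity chain started at $y(s)$. Match shocks are independent of these transitions. The state may record the distribution of workers, the date, or a history of sunspots.

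#### 3.1.2 Equilibrium Conditions

Tightness satisfies free entry:

$$q(\theta(x,s))J(x,s,z_0)\le k,\quad\text{with equality if }\theta(x,s)>0.\tag{5}$$

The gain from search is

$$R(V,s)=\max_{x\in X}\ p(\theta(x,s))(x-V),\tag{6}$$

and $\pi(V,s)$ is the hiring probability at the maximizer. The value of unemployment solves

$$U(s)=u(b)+\beta\,\mathbb E_s\big[U(s')+\lambda_uR(U(s'),s')\big].\tag{7}$$

If a match survives exogenous destruction, a promise $V$ gives the worker and the firm

$$(W,\Pi)=\big(V+\lambda_eR(V,s),\ [1-\lambda_e\pi(V,s)]\,J(V,s,z)\big).\tag{8}$$

In the economy *with quits*, which is that of Menzio and Shi (2010), this pair is replaced by $(U(s),0)$ whenever $W<U(s)$. We call such a promise a *layoff*, and any other promise in $X$ *admissible*. In the economy *without quits*, separations into unemployment are exogenous and every promise in $X$ is admissible.

The firm chooses a finite lottery over a wage $w\in\mathbb R$ and promises $V'(s',z')\in X$:

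$$J(V,s,z)=\max\ \mathbb E_{s,z}\big[y(s)+z-w+\rho\Pi'\big]\quad\text{s.t.}\quad V=\mathbb E_{s,z}\big[u(w)+\beta\delta U(s')+\rho W'\big].\tag{9}$$

There is one constraint, so two-point lotteries give the same value.

An *equilibrium* consists of $U:S\to X$, a bounded $J$ on $X\times S\times Z$, and $\theta$, together with optimal choices, satisfying (5)–(9). It is *block recursive* if $U$, $J$, and $\theta$ depend on $s$ only through $y(s)$.

An equilibrium is *recursive* if $S$ consists of all pairs $(y,g)$ and the transition is generated by the equilibrium choices. Here $g$ is the start-of-period distribution of workers over unemployment and pairs $(V,z)$.

### 3.2 Assumptions

**Assumption 1** (Smooth Primitives). The function $u:\mathbb R\to\mathbb R$ is $C^2$ and strictly concave, and $u'$ lies between two positive constants. The functions $p$ and $q$ are $C^2$ on $[0,\infty)$, with $q(0)=1$. The function $p$ is strictly increasing, strictly concave, and at most one.

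Fix an upper bound $\bar y>b$ on output $y+z$. Define $\underline V=u(b)/(1-\beta)$ and $\bar V=u(\bar y)/(1-\beta)$.

**Assumption 2** (Wide Range of Promises). The endpoints of $X$ satisfy

$$(1-\beta)x_++\beta\underline V>\bar V,\qquad (1-\beta)x_-+\beta x_+<\underline V,$$

$$\sup_{\theta\ge0}\big\{x_-+\lambda_ep(\theta)(\bar V-x_-)-\lambda_eku'(\bar y)\theta\big\}<\underline V.\tag{10}$$

For any primitives, Assumption 2 holds if we take $x_+$ large and then $x_-$ sufficiently negative. It implies $x_-<\underline V<\bar V<x_+$.

**Assumption 3** (Transitory Match Shocks). The distribution of $z'$ does not depend on $z$, and $z>z_0-k$ for all $z\in Z$.

Assumption 3 holds automatically when there are no match-specific shocks.

### 3.3 Irrelevance Theorem

**Theorem 1.** *Under Assumptions 1–3, the economy without quits has a block recursive equilibrium $(U^*,J^*,\theta^*)$. Every equilibrium, on every state space, satisfies*

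$$U(s)=U^*(y(s)),\qquad J(V,s,z)=J^*(V,y(s),z),\qquad \theta(x,s)=\theta^*(x,y(s)).$$

Appendix A contains the proof. Job-finding probabilities and the wage paid at each promise are also unique, although a firm may be indifferent between continuation plans.

### 3.4 Extensions

With quits, unemployment can constrain contracts as well as translate them. Irrelevance survives if aggregate shocks are small.

**Theorem 2.** *Let $y=y_0+\eta e$, where $e$ is a fixed finite Markov chain. Suppose Assumptions 1–3 hold for all small $\eta\ge0$ with the same $\bar y$ and $X$. Normalize $z_0=0$, and suppose*

$$\lambda_u\le1-\delta,\qquad y_0+\rho\,\mathbb Ez-b>(1-\rho)k.$$

*Then, for all sufficiently small $\eta$, the conclusion of Theorem 1 holds in the economy with quits.*

The second inequality says that a match is worth more than a vacancy costs.

Because the theorems cover nonstationary equilibria, they also justify the natural algorithm. Let $\mathcal T$ map next period's $(J,U)$, defined on $S=Y$, into this period's through (5)–(9).

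**Corollary 1.** *Under the hypotheses of either theorem, the iterates of $\mathcal T$ converge uniformly on $X$ to $(J^*,U^*)$, from every starting point in the set $K$ of Appendix A.3.*

## 4. Irrelevance Fails in General

**Theorem 3.** *There is an economy with quits and two aggregate productivity levels that satisfies Assumptions 1 and 2 and has the following equilibria.*

1. *Three block recursive equilibria that are strictly ranked by $U$. An unemployed searcher is always hired with probability below $1/4$ in the lowest, and above $1/2$ in the highest.*
2. *A recursive equilibrium, defined for every $(y,g)$, that is not block recursive. From a nonempty invariant set of states, each level of $y$ almost surely occurs infinitely often with each of two different values of $U$ and two different tightness schedules.*

Appendix C contains the proof. The matching function is $p(\theta)=\theta/(1+\theta)$, so the additional curvature conditions of Menzio and Shi (2010) hold: $q$ is convex and $p\circ q^{-1}$ is concave. The example has small aggregate shocks and $\lambda_u=1-\delta$, as in Theorem 2, but it violates Assumption 3.

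## 5. Conclusion

With dynamic contracts, directed search and free entry do not by themselves make the distribution of workers irrelevant in every equilibrium. They do when old and new jobs have the same prospects, poaching always hurts the firm, and separations into unemployment are exogenous. In that case, computing the block recursive equilibrium involves no selection.

Our conditions are sufficient rather than necessary. We do not cover small but persistent match shocks, quits under large aggregate shocks, fixed-wage contracts, or matching functions that are not smooth at zero.

## Appendix A. Proof of Theorem 1

Section A.1 establishes the minimum raise and shows that the endpoints of $X$ do not bind in the relevant range. Section A.2 compares two equilibria layer by layer. Section A.3 proves the theorem.

Assumptions 1–3 hold throughout, and quits are allowed unless stated otherwise. Normalize $z_0=0$. By Assumption 3, $J(V,s,z)=J(V,s)+z$. We omit $s$ when it is fixed.

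Let $M$ be the range of $1/u'$, a bounded open interval with $\inf M>0$. Use (9) to define $J$ for all real $V$. For $\mu\in M$, set

$$P(\mu,s)=\sup_{V\in\mathbb R}\{J(V,s)+\mu V\},\qquad G(\mu,s,z)=\sup_{V\in X}\{\mu W+\Pi\},\tag{11}$$

and let $u^*(\mu)=\max_w\{\mu u(w)-w\}$.

### A.1 Preliminary Lemmas

**Lemma 1.** *The function $J(\cdot,s)$ is concave and $C^1$. The multiplier $\nu=-\partial J/\partial V$ takes values in $M$ and is Lipschitz on $X$, with a constant that depends only on $u$, $\beta$, and $X$. Moreover,*

$$P(\mu,s)=y(s)+u^*(\mu)+\mathbb E_s\big[\beta\delta\mu U(s')+\rho G(\mu,s',z')\big].\tag{12}$$

*An optimal contract at $V\in X$ pays the wage $w$ with $1/u'(w)=\nu(V,s)$, and its promises attain $G(\nu(V,s),s',z')$.*

*Proof.* By strict concavity, replacing a random current wage by its certainty equivalent saves money. Hence

$$J(V,s)=\sup_{(\tilde W,\tilde\Pi)}\big\{y(s)-u^{-1}(V-\tilde W)+\tilde\Pi\big\},\tag{13}$$

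where the discounted continuation payoffs $(\tilde W,\tilde\Pi)$ range over a bounded convex set with $\tilde W\in\beta X$. So $J$ is concave.

Let $N$ be a compact interval, and let $L_0$ bound $(u^{-1})''$ on $N-\beta X$. Then $J+L_0V^2/2$ is convex on $N$. Thus $J$ is $C^1$ and $\nu$ is $L_0$-Lipschitz on $N$. The slopes in (13) lie in a compact subset of $-M$ there, so $\nu\in M$.

Equation (12) follows by maximizing separately over the wage and the promises. An optimal contract at $V$ attains $P(\nu(V))=J(V)+\nu(V)V$, so it attains each separate maximum. ∎

Define $H(s)$ by $J(H(s),s)=k$. It is bounded, because $J$ is bounded on $X$ and $\inf M>0$. Since $q$ is strictly decreasing with $q(0)=1$, tightness is positive exactly at offers below $H$. If a worker with an admissible promise $V$ applies to $x$, then

$$\mu W+\Pi=(1-\lambda_e\pi)\big(\mu V+J(V)+z\big)+\lambda_e\pi\mu x.\tag{14}$$

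**Lemma 2.** *We have $\underline V\le U\le\bar V$ and $J(V,s)+z\le(\bar V-V)/u'(\bar y)$ for all $z\in Z$. In particular, $H<\bar V$. With quits, a layoff is always available.*

*Proof.* Since $R\ge0$, (7) gives $U\ge\underline V$. Let

$$A=\max\{\bar V,\sup U,\sup H\},\qquad w=u^{-1}((1-\beta)A)\ge\bar y,\qquad \mu=1/u'(w).$$

Put $D=\sup_sP(\mu,s)+\max Z-\mu A$. By (14), $G\le\mu A+D^+$, and this bound also covers layoffs. Then (12) gives $D\le\bar y-w+\rho D^+$, so $D\le0$.

It follows that $J(V)+z\le\mu(A-V)$ and $H\le A-k/\mu$. Also, (7) gives $U\le u(b)+\beta A<A$. Therefore $A=\bar V$, which proves the bounds.

An offer with tightness $\theta>0$ now satisfies $x\le\bar V-u'(\bar y)k/q(\theta)$. By (10), $x_-+\lambda_eR(x_-)<\underline V$, so promising $x_-$ is a layoff. ∎

Extend $\theta$, $R$, and $\pi$ to all real arguments using (5) and (6), with $x$ unrestricted. This changes nothing on $X$, since $H<x_+$.

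**Lemma 3.** *The search objective is strictly concave in the hiring probability, and $\pi$ is unique and continuous. For $V\ge H$, $R(V)=\pi(V)=0$. For $V<H$, both are positive and depend only on the restriction of $J$ to $[V,H]$. There is a constant $L$, common to all states and equilibria, such that*

$$\pi(V)-\pi(V')\ge(V'-V)/L\qquad\text{for }x_-\le V<V'<H.$$

*Proof.* Choosing tightness $\theta$ means applying to $x=J^{-1}(k/q(\theta))$. By concavity, $J^{-1}(j)=\min_\mu(P(\mu)-j)/\mu$. The objective is therefore

$$\min_\mu\big\{p(\theta)\,(P(\mu)/\mu-V)-k\theta/\mu\big\}.\tag{15}$$

The minimum is attained, and $\theta$ is a strictly convex function of $p$. So (15) is strictly concave in $p$. It tends to $-\infty$ as $\theta\to\infty$. The maximizer is thus unique, and it is continuous by Berge's theorem. The gain is positive exactly for offers in $(V,H)$, which gives the next two claims.

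For $V\in[x_-,H)$, the optimum satisfies $k\theta\le k/q(\theta)=J(x)\le(\bar V-x_-)/u'(\bar y)$. So $\theta$ lies in a fixed compact interval. The first-order condition is

$$V=x+\frac{k\,p(\theta)q'(\theta)}{q(\theta)^2p'(\theta)\,\nu(x)}.$$

On that interval, $p'$ and $q$ are bounded away from zero. By Assumption 1 and Lemma 1, the right side is Lipschitz in $(\theta,x)$, $x$ is Lipschitz in $\theta$, and $\theta$ is Lipschitz in $p$, all with uniform constants. Hence $|V'-V|\le L|\pi(V')-\pi(V)|$.

Finally, $R$ is convex with subgradient $-\pi$, so $\pi$ is nonincreasing. ∎

Since $\pi<1$, the function $V+\lambda_eR(V)$ is strictly increasing. The admissible promises therefore form a closed interval ending at $x_+$, and the supremum defining $G$ is attained. Define

$$\varepsilon=\lambda_e(k+\min Z)/L>0.$$

**Lemma 4** (Minimum Raise). *Suppose an admissible $V$ attains $G(\mu,s,z)$. If $V<H$, then $\nu(V)\ge\mu+\varepsilon$. If $H\le V<x_+$, then $\nu(V)\ge\mu$.*

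*Proof.* Suppose $V<V'<H$. Since $R(V')\ge R(V)-\pi(V)(V'-V)$, raising the promise to $V'$ changes $\mu W+\Pi$ by at least

$$\big[1-\lambda_e\pi(V)\big]\big[\mu(V'-V)+J(V')-J(V)\big]+\lambda_e\big[\pi(V)-\pi(V')\big]\big[J(V')+z\big].$$

The last term is at least $\varepsilon(V'-V)$, by Lemma 3 and $J(V')>k$. The total cannot be positive. Dividing by $V'-V$ and letting $V'\downarrow V$ gives

$$[1-\lambda_e\pi(V)]\,[\nu(V)-\mu]\ge\varepsilon.$$

For $V\ge H$, the objective is $\mu V+J(V)+z$, whose right derivative must be nonpositive. ∎

By Assumption 2, we can choose wages $w_\pm$ with

$$u(w_+)=(1-\beta)x_+,\qquad (1-\beta)x_-<u(w_-)<\underline V-\beta x_+.$$

Set $\mu_\pm=1/u'(w_\pm)$.

**Lemma 5.** *In every state,*

$$\nu(x_-)<\mu_-<\nu(\underline V)\le\nu(\bar V)<\mu_+\le\nu(x_+).\tag{16}$$

*Proof.* The wage at $V\in X$ satisfies $u(w)\ge V-\beta x_+$. This gives the second and last inequalities. Concavity gives the third.

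For the others, fix a wage $w$. Let $m$ be the infimum of the $V\in X$ such that $\nu(V,s)\ge1/u'(w)$ for some $s$. Consider an optimal contract at such a $V$. By Lemmas 1 and 4, each of its promises is a layoff, equals $x_+$, or has multiplier at least $1/u'(w)$. So every continuation utility is at least $\min\{\underline V,m\}$.

Promise keeping gives $m\ge u(w)+\beta\min\{\underline V,m\}$, and hence

$$m\ge\min\{u(w)+\beta\underline V,\ u(w)/(1-\beta)\}.$$

The right side exceeds $\bar V$ at $w_+$ and exceeds $x_-$ at $w_-$. ∎

### A.2 Comparison of Two Equilibria

Let $T$ be the bounded solution of $T(s)=\mathbb E_s[\beta\delta U(s')+\rho T(s')]$. Hats denote values net of $T$:

$$\hat U=U-T,\qquad \hat H=H-T,\qquad \hat P=P-\mu T,\qquad \hat G=G-\mu T.$$

Similarly, $\hat J(V,s)=J(V+T(s),s)$, and the same shift defines $\hat R$ and $\hat\nu$. Equations (12) and (7) become

$$\hat P(\mu,s)=y(s)+u^*(\mu)+\rho\,\mathbb E_s\hat G(\mu,s',z'),\tag{17}$$

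$$\hat U(s)=u(b)+\mathbb E_s\big[\rho\hat U(s')+\beta\lambda_u\hat R(\hat U(s'),s')\big].\tag{18}$$

Given $\hat R$, equation (18) has only one bounded solution, because $V\mapsto\rho V+\beta\lambda_u\hat R(V)$ has slopes in $[-\beta,\beta]$. Also, $T(s)=\beta\mathbb E_s[T(s')+\delta\hat U(s')]$. So $\hat U$ determines $T$ and $U$.

**Lemma 6.** *Suppose $\hat P^1(\cdot,s)=\hat P^2(\cdot,s)$ on an open interval containing $\hat\nu^i(x,s)$, for $i=1$ or $2$. Then $\hat J^1=\hat J^2$ and $\hat\nu^1=\hat\nu^2$ at $(x,s)$.*

*Proof.* By conjugate duality, $\hat\nu(x)=\mu$ if and only if $x$ is a subgradient of $\hat P$ at $\mu$. In that case $\hat J(x)=\hat P(\mu)-\mu x$. The subgradients of a convex function are determined locally. ∎

**Proposition 1.** *Consider two equilibria on the same state space. Then $\hat P^1=\hat P^2$ on $I\times S$ in each of the following cases.*

*(a) Neither has quits, and $I=[\mu_0,\mu_+)$ with $\mu_0=\mu_-$.*

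*(b) Only equilibrium 2 has quits, $I=[\mu_0,\mu_+)$ with $\mu_-\le\mu_0<\mu_+$, and some number $m$ satisfies, for all $s$,*

$$\hat U^2(s)\le m\le\min\{\hat H^1(s),\hat H^2(s)\},\qquad \hat\nu^1(m,s)<\mu_0+\varepsilon.$$

*(c) Both or neither have quits, $U^1=U^2$, and $I=[\mu_0,\sup M)$ with $\mu_0\in M$ and $\mu_0<\mu_+$.*

*Proof.* Fix $c\in[\mu_0,\mu_+)$, and suppose $\hat P^1=\hat P^2$ on $(c+\varepsilon/2,\mu_+)\times S$. Let

$$d=\sup\big\{|\hat P^1(\mu,s)-\hat P^2(\mu,s)|:\ \mu\in I,\ \mu\ge c,\ s\in S\big\}.$$

By (17), $d$ is finite. We show that $d=0$. The hypothesis is vacuous when $c\ge\mu_+-\varepsilon/2$, so the proposition then follows by lowering $c$ in finitely many steps.

Fix $(s,z)$, a weight $\mu\in I$ with $\mu\ge c$, and an ordering $(i,j)$ of the two equilibria. It suffices to prove

$$\hat G^i(\mu,s,z)\le\hat G^j(\mu,s,z)+d,\tag{19}$$

because (17) then gives $d\le\rho d$. All promises below are in net terms.

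We first describe the best way to retain the worker in $j$. Let $V^j$ maximize $\mu V+\hat J^j(V)$ over admissible $V\ge\hat H^j$, and put $\nu=\hat\nu^j(V^j)$. In gross terms, the constraint set is $[\max\{H^j,\ell^j\},x_+]$, where $\ell^j=U^j$ with quits and $\ell^j=x_-$ without. One of the following holds:

- (i) $\nu=\mu$;
- (ii) $\nu>\mu$ and $V^j=\hat H^j$;
- (iii) $\nu>\mu$ and the gross promise is $\ell^j>H^j$;
- (iv) $\nu<\mu$ and the gross promise is $x_+$.

In cases (a) and (b), (iv) is excluded by (16). So is (iii), using also $\hat U^2\le\hat H^2$ in (b). By (16), $\nu<\mu_+$ in (ii) and $\nu\ge\mu_+$ in (iv). Thus we always have $\nu\in I$ and $\nu\ge c$.

Now take a choice that attains $\hat G^i$. There are three possibilities.

*The worker is retained:* $V^i\ge\hat H^i$ is admissible. Write $\Delta V=V^i-V^j$ and $\Delta J=\hat J^i(V^i)-\hat J^j(V^j)$. Then

$$\Delta J+\nu\Delta V\le\hat P^i(\nu)-\hat P^j(\nu)\le d.$$

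We need $\Delta J+\mu\Delta V\le d$. In (i) this is immediate. In (ii), $\hat J^j(V^j)=k$, so $\Delta J\le0$ and

$$\Delta J+\mu\Delta V=\frac\mu\nu(\Delta J+\nu\Delta V)+\Big(1-\frac\mu\nu\Big)\Delta J\le d.$$

Possibilities (iii) and (iv) occur only in case (c), where the equilibria share $T$ and $\ell$. There $(\nu-\mu)\Delta V\ge0$, which again suffices.

*The worker can be poached:* $V^i<\hat H^i$ is admissible. By Lemmas 4 and 5, $\hat\nu^i$ takes values in $[c+\varepsilon,\mu_+)$ on $[V^i,\hat H^i]$. By the hypothesis and Lemma 6, the two frontiers and their slopes agree on that interval. By Lemma 3, the promise $V^i$ gives the same net payoffs (8) in both equilibria.

It remains to check that $V^i$ is admissible in $j$. In (c), this holds because $T$ and $U$ are common. In (a) and (b), $\hat\nu^j(V^i)\in(\mu_-,\mu_+)$, so the gross promise lies in $X$ by (16). In (b) with $j=2$, we also have $\hat\nu^1(V^i)\ge\mu_0+\varepsilon$. Hence $V^i>m\ge\hat U^2$, and the worker does not quit. Thus $\hat G^i\le\hat G^j$.

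*The worker is laid off.* In (c), the same layoff is available in $j$ by Lemma 2. Otherwise we are in (b) with $i=2$. By (i) or (ii), $V^1$ maximizes $\mu V+\hat J^1(V)$ over all $V\ge\hat H^1$. Therefore

$$\hat G^1\ge\mu\hat H^1+k+z>\mu\hat U^2=\hat G^2.$$

This proves (19). ∎

### A.3 Proof of the Theorem

*Existence.* This step applies with or without quits. Let $\underline y$ be a lower bound on $y+z$, and put

$$B=\frac{u^{-1}\big((1-\rho)\bar V-\beta\delta\underline V\big)-\underline y}{1-\rho}\ \ge\ \max Z-\min Z.$$

Let $K$ be the set of pairs $(J,U)$ on $S=Y$ such that $U\in[\underline V,\bar V]$, each $J(\cdot,y)$ is concave on $\mathbb R$ with slopes in the closure of $-M$, and

$$J(V,y)+\max Z\le(\bar V-V)/u'(\bar y),\qquad J(\bar V,y)+\min Z\ge-B.$$

The set $K$ is nonempty and convex. By Arzelà–Ascoli, it is compact under locally uniform convergence.

The map $\mathcal T$ preserves $K$. Concavity and the slope bounds follow from (13), and the bounds on $U$ follow from (7). The upper bound on $J$ follows from (12) and (14) at $\mu=1/u'(\bar y)$. The lower bound follows by promising $\bar V$ in every state.

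The map is also continuous. The strict concavity in (15) holds throughout $K$, with $\mu$ ranging over the closure of $M$. So $R$ and $\pi$ are jointly continuous in $(V,J)$. With quits, a layoff is available by (10). The lowest admissible promise is then the unique solution of $V+\lambda_eR(V)=U$, which varies continuously. Hence the set of continuation payoffs in (13) is compact and varies continuously in the Hausdorff metric, and Berge's theorem applies.

By the Schauder–Tychonoff theorem, $\mathcal T$ has a fixed point. It is a block recursive equilibrium.

*Uniqueness.* Take two equilibria, on state spaces $S_1$ and $S_2$. Let

$$S=\{(s_1,s_2):y(s_1)=y(s_2)\}.$$

Define its transition by drawing $y'$, and then drawing $s_1'$ and $s_2'$ independently given $y'$. Both equilibria remain equilibria on $S$, because conditioning a contract on the extra coordinate only duplicates a lottery.

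Without quits, Proposition 1(a) gives $\hat P^1=\hat P^2$ on $[\mu_-,\mu_+)$. By Lemmas 2, 5, and 6, the net frontiers agree on $[\hat U^1,\max\{\hat U^1,\hat H^1\}]$. Lemma 3 then gives $\hat R^2(\hat U^1)=\hat R^1(\hat U^1)$ in every state.

So $\hat U^1$ solves equation (18) for equilibrium 2. Hence $\hat U^1=\hat U^2$ and $U^1=U^2$. Proposition 1(c) now gives $P^1=P^2$ on all of $M$. Therefore $J^1=J^2$, and (5) gives $\theta^1=\theta^2$. ∎

## Appendix B. Proofs of the Extensions

### B.1 Proof of Theorem 2

The constants $\varepsilon$ and $\mu_\pm$ and the set $K$ can be chosen independently of small $\eta$. Since $\beta\lambda_u\le\rho$, the function $V\mapsto\rho V+\beta\lambda_u\hat R(V)$ in (18) is nondecreasing.

*Step 1: Bounds for every equilibrium, with or without quits.* Put

$$w_h=\max Y+\rho\,\mathbb Ez-(1-\rho)k,\qquad h=u(w_h)/(1-\rho).$$

For small $\eta$, $w_h-b$ is positive and bounded away from zero.

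Let $A=\max\{h,\sup\hat U,\sup\hat H\}$, and suppose $A>h$. Put $w=u^{-1}((1-\rho)A)>w_h$, $\mu=1/u'(w)$, and $D=\sup_s\hat P(\mu,s)-\mu A$. Equations (14) and (17) give

$$D\le\max Y-w+\rho\,\mathbb E(D+z)^+.$$

If $D\ge k$, then $D+z>0$, and this inequality gives $D<k$, a contradiction. So $D<k$ and $\hat H\le A-(k-D)/\mu$. Also, (18) gives $\hat U\le u(b)+\rho A<A$. These bounds contradict the definition of $A$. Hence

$$\hat H\le h,\qquad \hat U\le u(b)+\rho h.$$

The net promise $h$ is admissible, since $U\le h+T\le\bar V$. Paying $w_h$ and promising $h$ again shows that

$$\inf_s\hat J(h,s)\ge k-\frac{\max Y-\min Y}{1-\rho}.$$

Thus $\hat H\ge h-O(\eta)$, uniformly across equilibria. For small $\eta$, every value of $\hat U$ in any equilibrium is at most $u(b)+\rho h$, which is below every value of $\hat H$ in any equilibrium.

*Step 2: Agreement of the frontiers.* Let equilibrium 1 be the equilibrium without quits. The continuity argument in Section A.3 also gives joint continuity of $\mathcal T$ in $(J,U,\eta)$. So any limit of equilibrium 1 as $\eta\to0$ is an equilibrium with constant $y$, in which $e$ is a sunspot.

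By Theorem 1, this limit is a unique pair $(J^\circ,U^\circ)$ that does not depend on $e$. The frontiers are concave and the limit is $C^1$, so their slopes also converge locally uniformly.

Let equilibrium 2 be any equilibrium with quits, and view equilibrium 1 on its state space. Put $m=\max\{\sup\hat U^1,\sup\hat U^2\}$, which lies in a fixed compact set. By Step 1 and (16), the finitely many numbers $\hat\nu^1(m,s)$ lie in $(\mu_-,\mu_+)$. For small $\eta$, they differ by less than $\varepsilon/2$.

Choose $\mu_0>\mu_-$ just below the smallest of them. Proposition 1(b) and Lemma 6 give $\hat J^1=\hat J^2$ on $[m,\hat H^1]$. In particular, $\hat R^1(m,s)=\hat R^2(m,s)$.

*Step 3: Agreement of unemployment values.* Monotonicity in (18) gives

$$m\le u(b)+\rho m+\beta\lambda_u\max_s\hat R^1(m,s).$$

The function $(1-\rho)V-\beta\lambda_u\hat R^\circ(V)$ is strictly increasing and equals $u(b)$ at $\hat U^\circ$. Hence $\limsup_{\eta\to0}m\le\hat U^\circ$, uniformly over the choice of equilibrium 2.

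In equilibrium 1, the unemployed apply to a net offer $x\ge\hat U^1+\hat R^1(\hat U^1)$. This lower bound converges to $\hat U^\circ+\hat R^\circ(\hat U^\circ)$, which exceeds $\hat U^\circ$ by Step 1. So $x\in(m,\hat H^1)$ for small $\eta$.

The two search objectives at $V=\hat U^1$ therefore agree near this maximizer. Both are concave in the hiring probability, so $\hat R^2(\hat U^1)=\hat R^1(\hat U^1)$. By (18), $U^2=U^1$.

All equilibria with quits thus share the same function $U(y)$. The coupling in Section A.3 and Proposition 1(c) show that they coincide. Existence was proved in Section A.3. ∎

### B.2 Proof of Corollary 1

Let $\Omega$ be the set of limit points of an orbit of $\mathcal T$. Since $K$ is compact and metrizable and $\mathcal T$ is continuous, $\mathcal T\Omega=\Omega$.

Every $(J_0,U_0)\in\Omega$ therefore starts a sequence in $K$ with $(J_t,U_t)=\mathcal T(J_{t+1},U_{t+1})$. This sequence is an equilibrium on the state space $Y\times\{0,1,\dots\}$. So $(J_0,U_0)=(J^*,U^*)$, and the orbit converges. ∎

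## Appendix C. Proof of Theorem 3

Keep the parameters of Section 2.2, but use

$$u(w)=w-99\,\iota\log\big(1+e^{-w/\iota}\big),\qquad\iota>0.$$

This function is smooth and strictly concave, with $1<u'<100$. It converges uniformly to $\min\{w,100w\}$ as $\iota\to0$.

Let $y\in\{-\eta,\eta\}$ switch with probability $\alpha>0$. Match productivity moves along $z_0\to z_1\to z_2\to z_2$, with $z_0+\rho z_1=k+1$. We choose $z_1$ and $z_2$ below. Negative outputs are inessential: adding a constant to outputs, wages, and $b$, and translating the argument of $u$, gives an equivalent economy.

### C.1 Candidate Equilibria

By the table in Section 2.2, there are disjoint closed intervals

$$I_1\subset(-0.01,0),\qquad I_2\subset(0,0.1),\qquad I_3\subset(0.1,0.5),$$

such that the function $f$ of that section has strictly opposite signs at the ends of each.

We use two state spaces. The first is $Y$. The second is the cycle $C=\{0,1,2,3\}$, with $y(s)=(-1)^s\eta$. On $C$, the state advances by one modulo four with probability $\alpha$ and otherwise stays put.

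Let $Q$ be either transition matrix. It is invertible for small $\alpha$. For a vector $a$ indexed by states, define

$$w_1=(\rho Q)^{-1}(\mathbf 1+y+\rho Qy-a),\qquad \sigma=(\rho Q)^{-1}\big(u(w_1)-u(a)\big),\qquad \omega=u(w_1)-\sigma.\tag{20}$$

Define $r$ state by state using (3), and let $F(a)=u(b)\mathbf 1+\beta\lambda_uQr-\omega$. As $(\iota,\eta,\alpha)\to0$, $F_s(a)$ converges to $f(a_s)$ uniformly for $a$ with coordinates in $[-0.01,0.5]$.

The Poincaré–Miranda theorem states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if each component has opposite signs on the corresponding pair of opposite faces. For small $(\iota,\eta,\alpha)$, it gives four zeros of $F$:

- three on $Y$, in $I_1^2$, $I_2^2$, and $I_3^2$, called *low*, *middle*, and *high*;
- one on $C$, in $I_1\times I_1\times I_2\times I_2$.

For each, put $U=(\mathrm{Id}-\beta Q)^{-1}\omega$ and $H=U+\sigma$. By Section 2.2 and uniform convergence, we can fix $(\iota,\eta,\alpha)$ so small that the following hold across all four solutions:

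- $\sigma>0$, and every $a(s)$ is below every $w_1(s')$;
- both $U$ and $H$ are strictly larger in any state assigned a higher interval.

We can also ensure the stated hiring probabilities. In the limit economy with $a\in I_1$, the maximizer of (3) satisfies $t\le\sigma/200\le0.0302$. So $t/(k+t)<1/4$.

For $a\in I_3$, the derivative of the objective at $t=0.1$ has the sign of $0.1\sigma-0.03>0$. The objective is strictly concave in the hiring probability, so the maximizer has $t>0.1$ and $t/(k+t)>1/2$. Both strict inequalities persist by Berge's theorem.

### C.2 Verification of Optimality

For each candidate, define

$$J(V,s,z_i)=y(s)+z_i-u^{-1}\big(V-\beta\,\mathbb E_sU(s')\big),\qquad i=1,2,\tag{21}$$

$$J(V,s,z_0)=k+a(s)-u^{-1}\big(u(a(s))+V-H(s)\big),\qquad V\le H(s).\tag{22}$$

Set $\theta(x,s)=J(x,s,z_0)/k-1$ for $x\le H(s)$, and $\theta=0$ for higher offers. The resulting $R$ and $\pi$ do not depend on the choice of $z_1$ or $z_2$. Since $R(U(s),s)=r(s)$, the equation $F=0$ is exactly (7).

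*Promises for matches entering $z_1$.* Fix a state, and write $J_1=J(H,s,z_1)=y+z_1-w_1$. Consider an admissible $V<H$. Since $\lambda_e=1/2$, we have $U\le W\le(V+H)/2$. So $H-V\le2\sigma$.

The worker could apply to $(V+H)/2$, where profit exceeds $k$ by at least $t_0=(H-V)/200$. Therefore

$$\pi(V)\ge\frac{R(V)}{H-V}\ge\frac12\,\frac{t_0}{k+t_0}\ge c_0(H-V),$$

for a constant $c_0>0$ that does not depend on $z_1$, $z_2$, or $X$.

Choose $z_1$ so large that $c_0J_1>2$ in all states of all candidates. Since $u'>1$, we have $J(V,s,z_1)\le J_1+H-V$. So, for every $\mu\in M$,

$$\mu W+\Pi\le\mu H+J_1+(H-V)-\tfrac12\pi(V)J_1<\mu H+J_1.$$

A layoff gives $\mu U<\mu H+J_1$. Thus every optimal promise is at least $H$. If $\mu\le1/u'(w_1)$, then $\mu V+J(V,s,z_1)$ decreases for $V\ge H$, and the optimal promise is exactly $H$.

*Promises for matches entering $z_2$.* Next choose $X$ to satisfy Assumption 2, with $\bar y=\eta+z_1$. Take it wide enough to contain every $U$ and $H$ and to satisfy $(x_-+H)/2<U$ in every state. Layoffs are then available.

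Finally, choose $z_2$ very negative. Since $1-\lambda_e\pi\ge1/2$, and $X$ and $M$ are bounded, a layoff then maximizes $\mu W+\Pi$ at $z_2$ for every $\mu\in M$.

*The firm's problem.* A contract is optimal for the utility it delivers if, for some $\mu$, its wage maximizes $\mu u(w)-w$ and its promises maximize $\mu W+\Pi$. A firm at $z_1$ or $z_2$ therefore lays off next period, which verifies (21).

At $z_0$ with $V\le H(s)$, promise $H(s')$ in each successor state. By (20), promise keeping requires the wage $w\le a(s)$ with $u(w)=u(a(s))+V-H(s)$, and the profit is $k+a(s)-w$. Since $w<w_1(s')$, these promises are optimal at $\mu=1/u'(w)$. This verifies (22).

For $V>H(s)$, define $J(V,s,z_0)$ by (9). It is strictly decreasing in $V$, so it lies below $k$, and (5) holds. All four candidates are thus equilibria of the same economy. The three on $Y$ prove part 1.

### C.3 An Equilibrium That Depends on the Distribution

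Assign $(y,g)$ to the state $s\in C$ if all of the following hold:

- $y=y(s)$;
- $g$ has positive unemployment and no matches at $z_0$;
- $g$ has a positive mass of matches at $z_1$, all with promise $H(s)$.

At most one $s$ qualifies, because $H(0)<H(2)$ and $H(1)<H(3)$. Assign every other $(y,g)$ to state $y$ of the high equilibrium. At each $(y,g)$, use the values and choices of the assigned state. We check that this assignment is consistent with the law of motion of $g$.

Suppose $(y,g)$ is assigned to $s\in C$, and let $s'$ be the successor of $s$ with productivity $y'$. A positive mass of the unemployed is hired, since $\sigma>0$. A positive mass stays unemployed, since $\lambda_u<1$. No match starts next period at $z_0$. The matches that start it at $z_1$ are exactly this period's new hires, and all of them are promised $H(s')$. So $(y',g')$ is assigned to $s'$.

Suppose instead that $(y,g)$ is assigned to the high equilibrium. Every match entering $z_1$ is then promised at least the high equilibrium's $H(y')$, which exceeds $H(s)$ for every $s\in C$. So $(y',g')$ is again assigned to the high equilibrium.

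In both cases, the assigned state follows the transition under which Section C.2 verified (5)–(9). We have therefore constructed a recursive equilibrium on all pairs $(y,g)$.

The pairs assigned to $C$ form a nonempty invariant set, from which the economy almost surely visits all four states infinitely often. States $0$ and $2$ have the same productivity but different $U$ and $H$, and hence different tightness schedules. The same is true of states $1$ and $3$. This proves part 2. ∎
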